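\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wt}{\tilde{W}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\title{Convergence and sharp rates for the Robin--Robin method\\ on evolving domains without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Robin--Robin method is a standard non-overlapping domain decomposition method. Its convergence proofs on general domains require the flux of the solution across the interface to be square integrable, which can fail already for a piecewise constant diffusion coefficient. We remove this hypothesis. For linear and quasilinear non-autonomous parabolic equations on evolving Lipschitz domains, we prove that the method converges in the space-time energy norm for all data, all Robin parameters, and any number of subdomains, cross points included. The mean square error is bounded from above and below by a $K$-functional of the flux. The error after $n$ iterations is $o(n^{-1/2})$ if the flux is square integrable, and it is $O(n^{-\sigma})$ for some $\sigma>0$ whenever the source term is square integrable. Examples show that neither rate can be improved in general. The main tool is a smoothing estimate for the nonlinear interface iteration that remains valid when the iteration has no fixed point.
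\end{abstract}

\noindent\emph{Keywords:} evolving domains, non-overlapping domain decompositions, Robin--Robin method, parabolic equations, cross points, convergence rates.\\
\emph{MSC 2020:} 65M55, 35K20, 35R37, 47H05.

\section{Introduction}

Consider the temperature of a composite workpiece while it is being deformed. The workpiece occupies a domain $\Omega(t)$ that is transported by a known velocity field $\mathbf w$, and its conductivity jumps from one material to the next. A model for the temperature $u$ is
\begin{equation}\label{eq:strong}
\left\{
\begin{aligned}
\dot u-\nabla\cdot\alpha(u,\nabla u)+(\nabla\cdot\mathbf w)u+\beta(u,\nabla u)&=f &&\text{in }\Omega(t),\\
u&=0 &&\text{on }\partial\Omega(t),\\
u(0)&=0 &&\text{in }\Omega(0),
\end{aligned}
\right.
\end{equation}
where $\dot u=\partial_tu+\mathbf w\cdot\nabla u$, and $\alpha,\beta$ also depend on $(t,x)$. The basic example is the linear equation with $\alpha=\alpha_0(t,x)\nabla u$ and $\beta=\beta_0(t,x)u$.

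To solve~\eqref{eq:strong} in parallel, one can split $\Omega(t)$ into disjoint subdomains $\Omega_1(t),\dots,\Omega_N(t)$, for instance one for each material, with interfaces $\Gamma_{ij}(t)$ and outward normals $\nu_i$. In the Robin--Robin method of Lions~\cite{Lions}, the iterate $u_i^{n+1}$ solves~\eqref{eq:strong} on $\Omega_i(t)$ with the interface conditions
\begin{equation}\label{eq:robin}
\alpha(u_i^{n+1},\nabla u_i^{n+1})\cdot\nu_i+su_i^{n+1}=\alpha(u_j^{n},\nabla u_j^{n})\cdot\nu_i+su_j^{n}\quad\text{on }\Gamma_{ij}(t),
\end{equation}
where $s>0$ is a parameter. For $N=2$ the method splits into two independent sequences that alternate between the subdomains, and one usually computes only one of them.

The closest earlier work is that of Alphonse, Djurdjevac, Engstr\"om, and Hansen~\cite{ADEH}. Building on~\cite{AES,Costabel}, they developed a temporal $H^{1/2}$-framework for the linear equation on evolving domains and proved that the alternating method for two subdomains converges~\cite[Theorem~8.15]{ADEH}. Their theorem gives no rate. It assumes that the interface fluxes of the solution and of the initial guess are square integrable, and that the Jacobian determinant of the flow is Lipschitz continuous in space.

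The assumption on the flux has accompanied the method since~\cite{Lions}. The usual proof, which is the argument of Lions and Mercier~\cite{LM} for the Peaceman--Rachford iteration, shows that the $L^2$-distance from the computed Robin data to the exact Robin data decreases. This distance has to be finite. Regularity assumptions of this kind or stronger ones are made on stationary domains for nonlinear elliptic equations in~\cite{EH22} and for parabolic equations in~\cite{EH23,EH24,GLR}. They also appear in the unified theory of Robin--Schwarz methods~\cite{Pechstein} and in the recent analysis of a related overlapping scheme~\cite{EisH}. Convergence without extra regularity is known for other methods, which employ nonlocal impedance operators~\cite{CGJ}, a global exchange operator~\cite{Claeys}, or modified Dirichlet--Neumann steps~\cite{EH23}. For the local method~\eqref{eq:robin} on general domains we are not aware of such a result, even for linear elliptic equations. The restriction matters in practice, since the flux may fail to be square integrable at a point where several materials meet~\cite{Kellogg}.

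This paper has three goals. With all errors measured in the norm of $H^{1/2}(L^2)\cap L^2(H^1)$ on the subdomains, we
\begin{enumerate}
\item prove that the method converges without any assumption on the flux, for quasilinear equations, any number of Lipschitz subdomains, and a Jacobian determinant that is merely continuous in space (Theorem~\ref{thm:main} and Corollary~\ref{cor:two});
\item determine the rate. The classical assumption on the flux holds if and only if the errors are square summable, and it then gives the rate $o(n^{-1/2})$ (Theorem~\ref{thm:main}). Without it, every $f\in L^2$ still gives an algebraic rate $O(n^{-\sigma})$ (Theorem~\ref{thm:rate});
\item show that these rates are sharp. Every $\sigma\in(0,1/2)$ is the exact exponent for a linear problem with piecewise constant coefficients, and $o(n^{-1/2})$ cannot be improved (Theorems~\ref{thm:kellogg} and~\ref{thm:half}).
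\end{enumerate}

Sections~\ref{sec:geom} and~\ref{sec:weak} set up the weak problem. We use the Hilbert transform in time, as in~\cite{Kaplan,Fontes,EH23}, and extend the coercivity result of~\cite{ADEH} to the present setting. The core of the paper is Section~\ref{sec:abs}. There we compare the iterates with square integrable approximations of the flux, in the spirit of approximate source conditions in regularization theory~\cite{Hofmann}. This gives convergence in the mean only. To control each individual iterate we prove a smoothing estimate, which is a discrete relative of the regularizing effect for gradient flows~\cite{Brezis}. As no potential is available, its proof is based on Widman's hole-filling device~\cite{Widman}. A related result in convex minimization is the convergence of an alternating direction method in the absence of a Lagrange multiplier~\cite{JJLW}. The three goals are then reached in Sections~\ref{sec:conv}, \ref{sec:rate}, and~\ref{sec:sharp}, respectively. Degenerate equations, such as the parabolic $p$-Laplace equation, and discretizations are not treated.

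We write $\R_+=(0,\infty)$. The constants $c,C>0$ may depend on $s$, the geometry, and the coefficients. Unless stated otherwise, they do not depend on $n$, the source term, or the initial guess.

\section{Evolving domains and their decompositions}\label{sec:geom}

We omit the time argument for sets at time zero, so that $\Omega=\Omega(0)$.

\begin{assumption}\label{ass:dom}
The set $\Omega\subset\R^d$, $d\geq2$, is a bounded Lipschitz domain. The sets $\Omega_1,\dots,\Omega_N$, $N\geq 2$, are nonempty, open, and pairwise disjoint, they have Lipschitz boundaries, and $\overline\Omega=\bigcup_i\overline{\Omega}_i$.
\end{assumption}

Set $\Gamma_i=\partial\Omega_i\cap\Omega$, $\Gamma_{ij}=\Gamma_i\cap\Gamma_j$ for $i\neq j$, and $\Gamma=\bigcup_i\Gamma_i$. Cross points are allowed. A Lipschitz set blows up to a half-space at almost every boundary point. Hence, up to sets of surface measure zero, $\Gamma_i$ is the disjoint union of the sets $\Gamma_{ij}$, and $\nu_i=-\nu_j$ on $\Gamma_{ij}$. Let
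\[
V_i=\{z\in H^1(\Omega_i):z=0\text{ on }\partial\Omega_i\cap\partial\Omega\},\qquad
V=\prod_iV_i,\qquad V^0=\prod_iH^1_0(\Omega_i).
\]
We view $z\in V$ as a function on $\Omega$, with piecewise gradient $\nabla z$ and jump $[z]=z_i-z_j$ on $\Gamma_{ij}$, $i<j$. Green's formula reads
\begin{equation}\label{eq:green}
-\int_\Omega z\,\nabla\cdot\psi=\int_\Omega\nabla z\cdot\psi-\sum_{i<j}\int_{\Gamma_{ij}}[z]\,\psi\cdot\nu_i\quad\text{for }\psi\in H^1(\R^d)^d,
\end{equation}
and it shows that $V_c=\{z\in V:[z]=0\}$ equals $H^1_0(\Omega)$.

For a bounded Lipschitz set $S$ and $0<\varepsilon\leq1$, let $S^\varepsilon=\{x\in S:\dist(x,\partial S)<\varepsilon\}$. Integration along the vertical lines of the boundary charts gives the standard inequalities
\begin{align}
\|z\|^2_{L^2(\partial S)}+\varepsilon^{-1}\|z\|^2_{L^2(S^\varepsilon)}&\leq C\|z\|_{L^2(S)}\|z\|_{H^1(S)},&&z\in H^1(S),\label{eq:layer}\\
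\|z\|_{L^2(S^\varepsilon)}&\leq C\bigl(\varepsilon\|\nabla z\|_{L^2(\R^d)}+\|z\|_{L^2(\R^d\setminus S)}\bigr),&&z\in H^1(\R^d).\label{eq:layer2}
\end{align}

The evolution is the same as in~\cite{ADEH}, except that we do not impose~\cite[Assumption~5.3]{ADEH} on the Jacobian determinant.

\begin{assumption}\label{ass:flow}
The field $\mathbf w$ generates a flow $\Phi_t\colon\R^d\to\R^d$, $t\geq0$, with $\Phi_0=\mathrm{id}$. The maps $\Phi_t(x)$ and $\Phi_t^{-1}(x)$ are $C^1$ in $(t,x)$, and their spatial $C^1$-norms on each ball are bounded uniformly in $t$. Moreover, $\mathbf w\in L^\infty(\R_+;W^{1,\infty}(B_R)^d)$ for a ball $B_R$ that contains all the sets $\Phi_t(\Omega)$.
\end{assumption}

We write $S(t)=\Phi_t(S)$ for $S\subset\overline\Omega$. The determinant $J(t,x)=\det D\Phi_t(x)$ satisfies $c\leq J\leq C$ and Jacobi's formula $\partial_tJ=J\,(\nabla\cdot\mathbf w)\circ\Phi_t$. In particular, $\partial_tJ$ is bounded.

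\begin{assumption}\label{ass:eq}
The functions $\alpha(t,x,y,\xi)\in\R^d$ and $\beta(t,x,y,\xi)\in\R$ are measurable in $(t,x)\in\R_+\times B_R$, uniformly Lipschitz continuous in $(y,\xi)\in\R\times\R^d$, and zero at $(y,\xi)=(0,0)$. For almost every $(t,x)$ and all $(y,\xi),(y',\xi')$,
\begin{multline*}
\bigl(\alpha(y,\xi)-\alpha(y',\xi')\bigr)\cdot(\xi-\xi')+\bigl(\beta(y,\xi)-\beta(y',\xi')\bigr)(y-y')+\tfrac12(\nabla\cdot\mathbf w)(y-y')^2\\
\geq c\bigl(|\xi-\xi'|^2+|y-y'|^2\bigr).
\end{multline*}
\end{assumption}

In the linear case this holds if $\alpha_0,\beta_0$ are bounded, $\alpha_0\geq c$, and $\beta_0+\frac12\nabla\cdot\mathbf w\geq c$, which are the conditions in~\cite{ADEH}. The sign condition on the lower-order terms can be dropped, see Remark~\ref{rem:weight}.

From now on we identify a function on an evolving set with its composition with $\Phi_t$. Then~\eqref{eq:strong} becomes $\partial_t(Ju)-\nabla\cdot\mathbf a(u,\nabla u)+b(u,\nabla u)=Jf$ on $\R_+\times\Omega$, where
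\[
\mathbf a(t,x,y,\xi)=J\,D\Phi_t^{-1}\alpha\bigl(t,\Phi_t(x),y,D\Phi_t^{-\mathrm T}\xi\bigr),\qquad
b(t,x,y,\xi)=J\,\beta\bigl(t,\Phi_t(x),y,D\Phi_t^{-\mathrm T}\xi\bigr),
\]
and $D\Phi_t^{-1}$ is the inverse of the matrix $D\Phi_t(x)$. For $t<0$ we set $J=1$, $\mathbf a=\xi$, and $b=y$. Then $J$ is Lipschitz continuous in $t\in\R$, and $(\mathbf a,b)$ satisfies Assumption~\ref{ass:eq} on $\R\times\Omega$ with $\partial_tJ$ in place of $\nabla\cdot\mathbf w$.

\section{Weak formulation in the temporal \texorpdfstring{$H^{1/2}$}{H1/2}-setting}\label{sec:weak}

Let $\hat y$ denote the unitary Fourier transform in time, and define the Hilbert transform by $\widehat{\Hc y}=\mathrm i\operatorname{sgn}(\tau)\hat y$. For functions of time, $|y|_0$ is the $L^2(\R)$-norm and $|y|_{1/2}^2=\int_\R(1+|\tau|)|\hat y|^2\dd\tau$. For $x\in\Omega$ and real-valued $y,z\in H^{1/2}(\R)$, set
\[
\Dc_x(y,z)=\int_\R\mathrm i\tau\,\widehat{J(\cdot,x)y}\;\overline{\hat z}\dd\tau .
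\]
If $z\in H^1(\R)$, then $\Dc_x(y,z)=-\int_\R Jy\,\partial_tz\dd t$.

\begin{lemma}\label{lem:time}
If Assumption~\ref{ass:flow} holds, then for almost every $x\in\Omega$,
\[
|\Dc_x(y,z)|\leq C|y|_{1/2}|z|_{1/2},\quad
\Dc_x(y,y)=\tfrac12\int_\R\partial_tJ\,y^2\dd t,\quad
\Dc_x(y,\Hc y)\geq c|y|_{1/2}^2-C|y|_0^2 .
\]
Furthermore, $\Dc_x(y,z)=0$ if $y$ vanishes for $t<0$ and $z$ vanishes for $t>0$.
\end{lemma}

\begin{proof}
Recall that
\[
\int_\R|\tau|\,\hat y\,\overline{\hat z}\dd\tau=\frac1{2\pi}\iint_{\R^2}\frac{(y(t)-y(t'))(z(t)-z(t'))}{|t-t'|^2}\dd t\dd t'.
\]
Write $(Jy)(t)-(Jy)(t')=J(t)(y(t)-y(t'))+(J(t)-J(t'))y(t')$. Since $J$ is bounded and Lipschitz continuous in time, $\int_\R|J(t)-J(t')|^2|t-t'|^{-2}\dd t\leq C$. Hence $|Jy|_{1/2}\leq C|y|_{1/2}$, which gives the first bound. The same splitting and Young's inequality give the lower bound, because $\Dc_x(y,\Hc y)=\int|\tau|\widehat{Jy}\,\overline{\hat y}\dd\tau$ and $J\geq c$. The identity follows by partial integration for $y\in C_0^\infty(\R)$, and then by density. For the last claim, approximate $z$ by mollified translates to the left.
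\end{proof}

For $X\in\{V,V_c,V^0\}$, let $\Wc(X)=H^{1/2}(\R;L^2(\Omega))\cap L^2(\R;X)$, with the norm
\[
\|v\|_\Wc=\|g_v\|_{L^2(\Omega)},\quad\text{where}\quad g_v(x)=\bigl(|v(\cdot,x)|_{1/2}^2+|\nabla v(\cdot,x)|_0^2\bigr)^{1/2}.
\]
We also write $\|v\|_{1/2}$ for the $L^2(\Omega)$-norm of $x\mapsto|v(\cdot,x)|_{1/2}$. The trial and test spaces are
\[
W=\{v\in\Wc(V):v=0\text{ for }t<0\}\quad\text{and}\quad\Wt=\{v|_{t>0}:v\in\Wc(V)\},
\]
where $\Wt$ carries the quotient norm. Then $W\hookrightarrow\Wt$, and even reflection in time is a bounded extension from $\Wt$ to $\Wc(V)$. Replacing $V$ by $V_c$ defines $W_c$ and $\Wt_c$. Up to equivalent norms, $W$ and $\Wt$ are the products of the subdomain spaces $W_i$ and $\Wt_i$ of~\cite{ADEH}, and $W_c,\Wt_c$ are the global spaces of that paper.

For $u,v\in\Wc(V)$ define $\langle Au,v\rangle=\int_\Omega A_x(u,v)\dd x$, where
\[
A_x(u,v)=\Dc_x(u,v)+\int_\R\mathbf a(u,\nabla u)\cdot\nabla v+b(u,\nabla u)v\dd t
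\]
and all functions are evaluated at $x$. Let $z=u-u'$ and $M=I+\delta\Hc$. Lemma~\ref{lem:time} and Assumption~\ref{ass:eq} give, for almost every $x$,
\begin{align}
|A_x(u,v)-A_x(u',v)|&\leq Cg_z(x)g_v(x),\label{eq:lip}\\
A_x(u,z)-A_x(u',z)&\geq c\bigl(|z|_0^2+|\nabla z|_0^2\bigr),\label{eq:mon}\\
A_x(u,Mz)-A_x(u',Mz)&\geq c\bigl(|z|_0^2+|\nabla z|_0^2+\delta|z|_{1/2}^2\bigr).\label{eq:kaplan}
\end{align}
The last bound holds for all sufficiently small $\delta>0$, with $c$ independent of $\delta$. If $u\in W$, then $\langle Au,v\rangle$ depends only on $v|_{t>0}$, by the last claim of Lemma~\ref{lem:time}. We thus obtain a Lipschitz continuous operator $A\colon W\to\Wt^*$, which acts on each subdomain separately.

The Robin data belong to $H=\prod_iL^2(\R_+\times\Gamma_i)$, which we equip with the inner product
\[
(\lambda,\mu)_H=\sum_i\int_{\R_+}\int_{\Gamma_i(t)}\lambda_i\mu_i\dd S\dd t.
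\]
Its norm is equivalent to the usual one, as the maps $\Phi_t$ are uniformly bi-Lipschitz on $\overline\Omega$. Let $T\colon\Wt\to H$ collect the traces $T_iv_i$ on $\Gamma_i$, and let $T^*\colon H\to\Wt^*$ be its adjoint. The exchange operator, given by $(\Pi\lambda)_i=\lambda_j$ on $\Gamma_{ij}$, is self-adjoint on $H$ and satisfies $\Pi^2=I$. By~\eqref{eq:green},
\[
\Wt_c=\{v\in\Wt:\Pi Tv=Tv\}.
\]

Given $f=(f_1,\dots,f_N)\in\Wt^*$, the weak form of~\eqref{eq:strong} is to find $u\in W_c$ with
\begin{equation}\label{eq:weak}
\langle Au,v\rangle=\langle f,v\rangle\quad\text{for all }v\in\Wt_c.
\end{equation}
The functional $r=Au-f\in\Wt^*$ is the weak \emph{flux} $\alpha(u,\nabla u)\cdot\nu_i$ on the interfaces. The weak form of~\eqref{eq:robin} starts from Robin data $\lambda^0\in H$ and reads
\begin{equation}\label{eq:RR}
Au^n+sT^*Tu^n=f+T^*\lambda^n,\qquad\lambda^{n+1}=\Pi(2sTu^n-\lambda^n),\qquad n=0,1,\dots
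\end{equation}

\begin{lemma}\label{lem:exist}
If Assumptions~\ref{ass:dom}--\ref{ass:eq} hold, then~\eqref{eq:weak} has a unique solution, and $\|u\|_W\leq C\|f\|_{\Wt^*}$. Moreover, $A+sT^*T\colon W\to\Wt^*$ is bijective.
\end{lemma}

\begin{proof}
Let $(X,s')$ be $(V_c,0)$ or $(V,s)$, and consider the form $\langle Au,Mv\rangle+s'(Tu,TMv)_H$ on $\Wc(X)$, where $T$ acts on the restrictions to $t>0$. We have $(Tz,TMz)_H\geq-C\delta\|z\|^2_{L^2(\R;V)}$. By~\eqref{eq:lip} and~\eqref{eq:kaplan}, the form therefore defines a Lipschitz continuous and strongly monotone map $\Wc(X)\to\Wc(X)^*$ for small $\delta$. Such a map is bijective with a Lipschitz continuous inverse, by Zarantonello's theorem~\cite[Theorem~25.B]{Zeidler}. Since $\Hc^2=-I$, the operator $M$ is an automorphism of $\Wc(X)$. Hence there is a unique $u\in\Wc(X)$ with
\[
\langle Au,v\rangle+s'(Tu,Tv)_H=\langle f,v|_{t>0}\rangle\quad\text{for all }v\in\Wc(X),
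\]
and $\|u\|_\Wc\leq C\|f\|_{\Wt^*}$ because $A0=0$.

It remains to show that $u=0$ for $t<0$. Take $v=\theta u$ with $\theta(t)=\min\{1,\max\{0,-t\}\}$. As $J=1$ for $t<0$, partial integration and density give $\Dc_x(u,\theta u)=-\frac12\int\theta'u^2\dd t\geq0$. Thus $\int_{-\infty}^0\theta\|u\|_V^2\dd t\leq0$.
\end{proof}

The bound~\eqref{eq:mon} does not control the temporal $H^{1/2}$-norm. The next lemma recovers this norm for differences of local solutions. For linear equations with $J$ Lipschitz continuous in space, this is~\cite[Lemma~8.2 and Theorem~8.3]{ADEH}.

\begin{lemma}\label{lem:coercive}
Suppose that Assumptions~\ref{ass:dom}--\ref{ass:eq} hold. If $u,u'\in W$ and $Au-Au'$ vanishes on $\ker T$, then
\[
\langle Au-Au',u-u'\rangle\geq c\|u-u'\|_W^2.
\]
\end{lemma}

\begin{proof}
Set $z=u-u'$ and $\Dc=\int_\Omega\Dc_x\dd x$. By~\eqref{eq:mon} it suffices to prove $\|z\|_{1/2}\leq C\|z\|_{L^2(\R;V)}$. The hypothesis and the Lipschitz continuity of $\mathbf a,b$ give
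\begin{equation}\label{eq:interior}
|\Dc(z,v)|\leq C\|z\|_{L^2(\R;V)}\|v\|_{L^2(\R;V)}\quad\text{for all }v\in\Wc(V^0).
\end{equation}
We remove from $z$ a boundary layer whose width depends on the frequency. Let $\varepsilon(\tau)=(1+|\tau|)^{-1/2}$ and $\theta_\tau(x)=\min\{1,\dist(x,\partial\Omega_i)/\varepsilon(\tau)\}$ for $x\in\Omega_i$. Define the real-valued function $y$ by $\hat y(\tau)=(1-\theta_\tau)\hat z(\tau)$. By~\eqref{eq:layer},
\[
\|y\|_{1/2}^2\leq C\int_\R(1+|\tau|)^{1/2}\|\hat z\|_{L^2(\Omega)}\|\hat z\|_V\dd\tau\leq C\|z\|_{1/2}\|z\|_{L^2(\R;V)}.
\]
Since $|\nabla\theta_\tau|\leq(1+|\tau|)^{1/2}$, the function $v=\Hc(z-y)$ lies in $\Wc(V^0)$ and satisfies $\|v\|_{L^2(\R;V)}\leq C(\|z\|_{L^2(\R;V)}+\|z\|_{1/2})$. Insert $\Hc z=v+\Hc y$ into the lower bound of Lemma~\ref{lem:time} and use~\eqref{eq:interior}. This yields
\[
c\|z\|_{1/2}^2\leq C\Bigl(\|z\|_{L^2(\R;V)}^2+\|z\|_{1/2}\|z\|_{L^2(\R;V)}+\|z\|_{1/2}^{3/2}\|z\|_{L^2(\R;V)}^{1/2}\Bigr),
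\]
and Young's inequality completes the proof.
\end{proof}

\section{Abstract Robin iterations without a fixed point}\label{sec:abs}

This section uses only the following structure.

\begin{assumption}\label{ass:abs}
The spaces $W\hookrightarrow\Wt$ and $H$ are real Hilbert spaces, $T\colon\Wt\to H$ is linear and bounded, and $\Pi$ is self-adjoint on $H$ with $\Pi^2=I$. Furthermore,
\begin{enumerate}
\item[(i)] $A\colon W\to\Wt^*$ is Lipschitz continuous, and $\langle Av-Av',v-v'\rangle\geq c\|v-v'\|_W^2$ whenever $Av-Av'$ vanishes on $\ker T$;
\item[(ii)] $f\in\Wt^*$, $u\in W$ satisfies $\Pi Tu=Tu$, and $r=Au-f$ vanishes on $\{v\in\Wt:\Pi Tv=Tv\}$;
\item[(iii)] the sequence $(u^n,\lambda^n)\in W\times H$ satisfies~\eqref{eq:RR} with $s>0$.
\end{enumerate}
\end{assumption}

Both $r$ and $Au^n-f$ vanish on $\ker T$, so the lower bound in (i) applies to any two of $u,u^0,u^1,\dots$. We write $\|\cdot\|_*$ for the norm of $\Wt^*$ and set
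\[
e^n=u^n-u,\qquad\Theta_n=(-\Pi)^nT,\qquad\mu^n=(-\Pi)^n(\lambda^n-sTu).
\]
The operator $\Theta_n$ depends only on the parity of $n$, and $\|\Theta_nv\|_H=\|Tv\|_H$. Since $\Pi Tu=Tu$, the iteration~\eqref{eq:RR} becomes
\begin{equation}\label{eq:twist}
\mu^{n+1}=\mu^n-2s\Theta_ne^n,\qquad\Theta_n^*\mu^n=r+(Au^n-Au)+sT^*Te^n.
\end{equation}
The classical argument compares $\mu^n$ with an element $\mu\in H$ that satisfies $\Theta_0^*\mu=\Theta_1^*\mu=r$. Such an element need not exist. We therefore introduce
\begin{equation}\label{eq:K}
\Nc(\mu)=\|\Theta_0^*\mu-r\|_*+\|\Theta_1^*\mu-r\|_*\quad\text{and}\quad
K(\rho)=\inf_{\mu\in H}\bigl(\Nc(\mu)+\rho\|\mu^0-\mu\|_H\bigr),\quad\rho>0.
\end{equation}
Thus $K$ is a Peetre $K$-functional that measures how well the flux can be approximated from $H$.

\begin{lemma}\label{lem:K}
If Assumption~\ref{ass:abs} holds, then $K(\rho)\to0$ as $\rho\to0$.
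\end{lemma}

\begin{proof}
Let $P=(I-\Pi)/2$. Since $r$ annihilates $\ker(PT)$, it lies in the closure of the range of $(PT)^*=T^*P$. For $\mu$ in the range of $P$ we have $-\Pi\mu=\mu$, and so $\Nc(\mu)=2\|T^*\mu-r\|_*$. Hence $\inf\Nc=0$.
\end{proof}

\begin{lemma}\label{lem:energy}
Suppose that Assumption~\ref{ass:abs} holds. For all $n\geq0$ and $\mu\in H$,
\begin{gather}
\|\mu^n-\mu\|_H^2+c\sum_{k<n}\|e^k\|_W^2\leq\|\mu^0-\mu\|_H^2+Cn\,\Nc(\mu)^2,\label{eq:energy}\\
\Nc(\mu^n)\leq C\bigl(\|e^n\|_W+\|e^{n+1}\|_W\bigr).\label{eq:res}
\end{gather}
If $m$ is even, $w^n=\mu^{n+m}-\mu^n$, and $z^n=u^{n+m}-u^n$, then, with constants independent of $m$,
\begin{gather}
c\|z^n\|_W^2\leq\|w^n\|_H^2-\|w^{n+1}\|_H^2\leq C\|z^n\|_W^2,\label{eq:diss}\\
\|\Theta_j^*w^n\|_*\leq C\bigl(\|z^n\|_W+\|z^{n+1}\|_W\bigr)\quad\text{for all }j.\label{eq:dual}
\end{gather}
\end{lemma}

\begin{proof}
Expanding the square and using both identities in~\eqref{eq:twist} gives
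\begin{align*}
\|\mu^{n+1}-\mu\|_H^2-\|\mu^n-\mu\|_H^2&=-4s\langle Au^n-Au,e^n\rangle+4s\langle\Theta_n^*\mu-r,e^n\rangle\\
&\leq-c\|e^n\|_W^2+C\Nc(\mu)^2 .
\end{align*}
Summation yields~\eqref{eq:energy}. By~\eqref{eq:twist}, $\|\Theta_n^*\mu^n-r\|_*\leq C\|e^n\|_W$ and
\[
\Theta_{n+1}^*\mu^n-r=(\Theta_{n+1}^*\mu^{n+1}-r)+2s\Theta_{n+1}^*\Theta_ne^n,
\]
which proves~\eqref{eq:res}. For even $m$ we have $\Theta_{n+m}=\Theta_n$, and therefore
\begin{equation}\label{eq:shift}
w^{n+1}=w^n-2s\Theta_nz^n,\qquad\Theta_n^*w^n=Au^{n+m}-Au^n+sT^*Tz^n.
\end{equation}
The same two computations now give $\|w^n\|_H^2-\|w^{n+1}\|_H^2=4s\langle Au^{n+m}-Au^n,z^n\rangle$, hence~\eqref{eq:diss}, and~\eqref{eq:dual}.
\end{proof}

By~\eqref{eq:energy} and Lemma~\ref{lem:K}, the errors tend to zero in the mean. The following smoothing estimate shows that they also vary slowly.

\begin{lemma}\label{lem:smooth}
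If Assumption~\ref{ass:abs} holds, then for all $n\geq1$ and $\mu\in H$,
\[
n^2\|\mu^{n+2}-\mu^n\|_H^2\leq C\bigl(\|\mu^0-\mu\|_H^2+n\,\Nc(\mu)^2\bigr).
\]
\end{lemma}

\begin{proof}
Take $m=2$ in Lemma~\ref{lem:energy}, and set $E_k=\|w^k\|_H^2$ and $L=\max_{k\leq n+2}\|\mu^k-\mu\|_H$. The sequence $E_k$ is nonincreasing by~\eqref{eq:diss}. In view of~\eqref{eq:energy}, it suffices to prove $n^2E_n\leq CL^2$.

Let $a\geq0$ and $h\geq1$ be integers with $a+h+1\leq n$, and let $\mathcal I=\{a,\dots,a+h-1\}$. The mean $\bar w$ of $w^k$ over $\mathcal I$ telescopes,
\[
\bar w=h^{-1}(\mu^{a+h}+\mu^{a+h+1}-\mu^a-\mu^{a+1}),
\]
so that $\|\bar w\|_H\leq4L/h$. For $k,l\in\mathcal I$, the relations~\eqref{eq:shift} and~\eqref{eq:dual} give
\[
(w^k-w^l,w^k)_H\leq2s\sum_{j\in\mathcal I}|\langle\Theta_j^*w^k,z^j\rangle|\leq C\bigl(\|z^k\|_W+\|z^{k+1}\|_W\bigr)\sum_{j\in\mathcal I}\|z^j\|_W.
\]
We average over $k$ and $l$, and apply the Cauchy--Schwarz inequality and~\eqref{eq:diss}, to obtain
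\[
\frac1h\sum_{k\in\mathcal I}E_k-\|\bar w\|_H^2\leq C\sum_{j=a}^{a+h}\|z^j\|_W^2\leq C_0(E_a-E_{a+h+1}).
\]
The mean on the left is at least $E_{a+h+1}$. Adding $C_0E_{a+h+1}$ to both sides therefore yields
\begin{equation}\label{eq:hole}
E_{a+h+1}\leq\theta E_a+16L^2h^{-2},\qquad\theta=\frac{C_0}{1+C_0}<1.
\end{equation}

Fix $\delta\in(0,1)$ with $\theta'=\theta(1-\delta)^{-2}<1$, and let $G=\max_{k\leq n}k^2E_k$. If $k\leq n$ and $\delta k<4$, then $k^2E_k\leq64L^2\delta^{-2}$, since $E_k\leq4L^2$. If $k\leq n$ and $\delta k\geq4$, take $h=\lfloor\delta k\rfloor-1\geq\delta k/2$ and $a=k-h-1\geq(1-\delta)k$ in~\eqref{eq:hole}. This gives $k^2E_k\leq\theta'G+64L^2\delta^{-2}$. Hence $(1-\theta')G\leq64L^2\delta^{-2}$.
\end{proof}

\begin{theorem}\label{thm:abs}
If Assumption~\ref{ass:abs} holds, then $\|e^n\|_W\to0$ and
\begin{align}
\|e^n\|_W&\leq CK(n^{-1/2}),&&n\geq1,\label{eq:upper}\\
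cK(n^{-1/2})^2\leq\frac1n\sum_{k<n}\|e^k\|_W^2&\leq CK(n^{-1/2})^2,&&n\geq2,\label{eq:twosided}\\
\|e^n\|_W&\leq C\bigl(\|e^j\|_W+\|e^{j+1}\|_W\bigr),&&n\geq j\geq0.\label{eq:quasi}
\end{align}
The constants depend only on $s$, $\|T\|$, the embedding $W\hookrightarrow\Wt$, and the constants in (i).
\end{theorem}

\begin{proof}
Let $l=\lceil n/2\rceil$ and $m=2$. At least $n/4$ indices $k\in[l,n]$ have the same parity as $n$. For each of them, $e^n-e^k$ is a sum of at most $n$ distinct terms $z^j$ with $j\geq l$. By~\eqref{eq:diss},
\[
\|e^n-e^k\|_W^2\leq n\sum_{j\geq l}\|z^j\|_W^2\leq Cn\|w^l\|_H^2.
\]
Averaging over these $k$ and using~\eqref{eq:energy} and Lemma~\ref{lem:smooth}, we find for every $\mu\in H$ that
\[
\|e^n\|_W^2\leq\frac Cn\sum_{k\leq n}\|e^k\|_W^2+Cn\|w^l\|_H^2\leq C\bigl(n^{-1}\|\mu^0-\mu\|_H^2+\Nc(\mu)^2\bigr).
\]
This is~\eqref{eq:upper}, and convergence follows from Lemma~\ref{lem:K}.

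To prove~\eqref{eq:quasi}, restart the iteration from $\lambda^j$. This replaces $\mu^0$ by $(-\Pi)^j\mu^j$. Since $\Nc(-\Pi\mu)=\Nc(\mu)$, the new $K$-functional is at most $\Nc(\mu^j)$. Now apply~\eqref{eq:upper} and~\eqref{eq:res}.

The upper bound in~\eqref{eq:twosided} is contained in~\eqref{eq:energy}. For the lower bound we first show that
\begin{equation}\label{eq:drift}
\|\mu^m-\mu^0\|_H^2\leq C\sum_{k\leq2m}\|e^k\|_W^2\quad\text{for all even }m.
\end{equation}
Let $m\geq2$ and $0\leq j<m$, and recall that $w^j=\mu^{j+m}-\mu^j$. By~\eqref{eq:diss},
\[
\|w^0\|_H^2\leq\|w^j\|_H^2+C\sum_{k<2m}\|e^k\|_W^2,
\]
and by~\eqref{eq:twist},
\[
\|w^j\|_H^2=-2s\sum_{k=j}^{j+m-1}\langle\Theta_k^*w^j,e^k\rangle\leq C\bigl(\Nc(\mu^{j+m})+\Nc(\mu^j)\bigr)\sum_{k<2m}\|e^k\|_W.
\]
By~\eqref{eq:res}, the average of the last expression over $j$ is at most $Cm^{-1}(\sum_{k\leq2m}\|e^k\|_W)^2$. The Cauchy--Schwarz inequality gives~\eqref{eq:drift}.

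Finally, let $n\geq2$. There are at least $n/4$ even numbers $m\geq0$ with $2m<n$, and they all satisfy $m+1<n$. For one of them, $\|e^m\|_W^2+\|e^{m+1}\|_W^2\leq\frac4n\sum_{k<n}\|e^k\|_W^2$. The choice $\mu=\mu^m$ in~\eqref{eq:K}, together with~\eqref{eq:res} and~\eqref{eq:drift}, proves the lower bound.
\end{proof}

\begin{corollary}\label{cor:abs}
Suppose that Assumption~\ref{ass:abs} holds.
\begin{enumerate}
\item[(a)] For $0<\sigma<1/2$, one has $\|e^n\|_W=O(n^{-\sigma})$ if and only if $K(\rho)=O(\rho^{2\sigma})$ as $\rho\to0$.
\item[(b)] One has $\sum_n\|e^n\|_W^2<\infty$ if and only if $r=T^*p$ for some $p\in H$ with $\Pi p=-p$. In this case $\|e^n\|_W=o(n^{-1/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from~\eqref{eq:upper} and~\eqref{eq:twosided}, as $K$ is nondecreasing. If $p$ is as in (b), then $\Nc(p)=0$, and the sum is finite by~\eqref{eq:energy}. Conversely, a finite sum gives $K(\rho)=O(\rho)$ by~\eqref{eq:twosided}. Then $\Nc$ tends to zero along a bounded sequence in $H$. A weak limit point $\mu$ satisfies $\Nc(\mu)=0$, and we can take $p=(\mu-\Pi\mu)/2$. Averaging the square of~\eqref{eq:quasi} over $j\in[n/2,n]$ gives $n\|e^n\|_W^2\leq C\sum_{j\geq n/2}\|e^j\|_W^2$, which tends to zero.
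\end{proof}

\section{Convergence of the Robin--Robin method on evolving domains}\label{sec:conv}

We return to the spaces of Section~\ref{sec:weak}. The flux is called \emph{square integrable} if $r\in T^*H$. For $N=2$ this is~\cite[Assumption~8.12]{ADEH}.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:dom}--\ref{ass:eq} hold, and let $s>0$, $f\in\Wt^*$, and $\lambda^0\in H$ be arbitrary. Then the Robin--Robin iterates~\eqref{eq:RR} are well defined and converge to the solution $u$ of~\eqref{eq:weak}, i.e.,
\[
\sum_{i=1}^N\|u_i^n-u_i\|_{W_i}\to0\quad\text{as }n\to\infty.
\]
The errors $e^n=u^n-u$ satisfy~\eqref{eq:upper}--\eqref{eq:quasi} and Corollary~\ref{cor:abs}(a). They are square summable if and only if the flux is square integrable, and in that case $\|u^n-u\|_W=o(n^{-1/2})$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:exist} and~\ref{lem:coercive} and the bound~\eqref{eq:lip} verify Assumption~\ref{ass:abs}, so Theorem~\ref{thm:abs} and Corollary~\ref{cor:abs} apply. It only remains to check that $r=T^*p$ implies $\Pi p=-p$. By~\eqref{eq:weak}, $p$ is orthogonal to $Tv$ for all $v\in C_0^\infty(\R_+\times\Omega)$. These traces are dense in $\{\mu\in H:\Pi\mu=\mu\}$, whose orthogonal complement is $\{\mu\in H:\Pi\mu=-\mu\}$.
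\end{proof}

Next, we treat the alternating method of~\cite{ADEH}, for which the initial guess may have a rough flux as well. Let $N=2$, and assume that $T_1$ and $T_2$ map $\Wt_1$ and $\Wt_2$ onto the same space $Z$. This is the case in the setting of~\cite{ADEH}, see Section~6 and Remark~8.1 there. By the closed graph theorem, the two quotient norms on $Z$ are equivalent. Write $(\cdot,\cdot)_\Gamma$ for the $L^2$-product on the evolving interface and $A_i$ for the components of $A$.

The initial guess is any $u_2^0\in W_2$ that solves the equation on $\Omega_2$, in the sense that $A_2u_2^0-f_2$ vanishes on $\ker T_2$. Then $A_2u_2^0-f_2=T_2^*q$ for a flux $q\in Z^*$. For $n\geq1$ the iterates $(u_1^n,u_2^n)\in W$ are given by
\begin{equation}\label{eq:alt}
\left\{
\begin{aligned}
\langle A(u_1^n,u_2^{n-1})-f,v\rangle+s(T_1u_1^n-T_2u_2^{n-1},T_1v_1)_\Gamma&=0,\\
\langle A(u_1^n,u_2^{n})-f,v\rangle+s(T_2u_2^n-T_1u_1^{n},T_2v_2)_\Gamma&=0
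\end{aligned}
\right.
\qquad\text{for all }v\in\Wt_c.
\end{equation}
In the linear case this is the weak Robin--Robin method of~\cite[Section~8]{ADEH}, with an arbitrary initial trace $\eta_2^0\in Z$. The condition $\eta_2^0\in D(\mathcal S_2)$ imposed there means that $q$ is square integrable.

\begin{corollary}\label{cor:two}
Suppose that Assumptions~\ref{ass:dom}--\ref{ass:eq} hold in the two-subdomain setting above. For every $s>0$, every $f\in\Wt^*$, and every initial guess, the iterates~\eqref{eq:alt} are well defined and
\[
\|u_1^n-u_1\|_{W_1}+\|u_2^n-u_2\|_{W_2}\to0\quad\text{as }n\to\infty.
\]
If $q$ is square integrable, then $(u_1^n,u_2^n)=(U_1^{2n-1},U_2^{2n})$ for a solution $U^n$ of~\eqref{eq:RR}. In particular, the error is $o(n^{-1/2})$ under the hypotheses of~\cite[Theorem~8.15]{ADEH}.
\end{corollary}

\begin{proof}
Each step of~\eqref{eq:alt} has at most one solution. Indeed, the difference of two solutions on $\Omega_i$ is the $i$th component of some $v\in\Wt_c$, and~\eqref{eq:mon} applies.

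Let $f'=(f_1-T_1^*q,f_2+T_2^*q)$. Then $f'=f$ on $\Wt_c$, so neither~\eqref{eq:weak} nor~\eqref{eq:alt} changes when $f$ is replaced by $f'$. Let $(U^n,\lambda^n)$ solve~\eqref{eq:RR} with the source $f'$ and $\lambda^0=(0,sT_2u_2^0)$. Then $U_2^0=u_2^0$. For $\{i,j\}=\{1,2\}$ we have $\lambda_i^{k+1}+\lambda_j^k=2sT_jU_j^k$. Adding the equations for $U_i^{k+1}$ and $U_j^k$ therefore gives
\[
\langle A_iU_i^{k+1}-f_i',v_i\rangle+\langle A_jU_j^k-f_j',v_j\rangle=s(T_jU_j^k-T_iU_i^{k+1},T_iv_i)_\Gamma\quad\text{for all }v\in\Wt_c.
\]
Hence $(U_1^{2n-1},U_2^{2n})$ solves~\eqref{eq:alt}, and it converges by Theorem~\ref{thm:main}. If $q$ is square integrable, the same argument works with the original source $f$ and $\lambda^0=(0,q+sT_2u_2^0)$.
\end{proof}

\begin{remark}\label{rem:weight}
Suppose that the inequality in Assumption~\ref{ass:eq} is replaced by the weaker condition $(\alpha(y,\xi)-\alpha(y,\xi'))\cdot(\xi-\xi')\geq c|\xi-\xi'|^2$. The substitution $u=e^{\kappa t}\tilde u$ preserves the form of~\eqref{eq:strong} and~\eqref{eq:robin}, with the new coefficients $e^{-\kappa t}\alpha(e^{\kappa t}y,e^{\kappa t}\xi)$ and $e^{-\kappa t}\beta(e^{\kappa t}y,e^{\kappa t}\xi)+\kappa y$. By Young's inequality, these satisfy Assumption~\ref{ass:eq} for large $\kappa$. The convergence results then hold with the weight $e^{-\kappa t}$ on data and errors. In particular, they give convergence on every bounded time interval.
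\end{remark}

\begin{remark}
Section~\ref{sec:abs} also applies with $W=\Wt=V$ and $H=\prod_iL^2(\Gamma_i)$. Hence Theorem~\ref{thm:main} holds for the elliptic Robin--Robin method whenever the operator is Lipschitz continuous and strongly monotone on $V$.
\end{remark}

\section{Convergence rates for square integrable sources}\label{sec:rate}

In this section $f\in L^2(\R_+\times\Omega)$, acting by $\langle f,v\rangle=\int_{\R_+}\int_\Omega Jfv\dd x\dd t$, and $\|f\|$ denotes its $L^2$-norm. We bound $K$ by the energy of the solution in the strip
\[
\Sigma_\varepsilon=\{x\in\Omega:\dist(x,\Gamma)<\varepsilon\},\qquad0<\varepsilon\leq1.
\]
Note that $|\Sigma_\varepsilon|\leq C\varepsilon$, by~\eqref{eq:layer} with $z=1$. The first step is to remove the jumps of a function by changing it only in this strip.

\begin{lemma}\label{lem:lift}
If Assumption~\ref{ass:dom} holds, then there are linear operators $L_\varepsilon$ on $L^2(\Omega)$ of norm at most $2$ with the following properties. For $z\in V$, the function $L_\varepsilon z\in V$ vanishes outside $\Sigma_\varepsilon$, $z-L_\varepsilon z\in V_c$, and
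\[
\varepsilon^{-1}\|L_\varepsilon z\|_{L^2(\Omega)}+\|\nabla L_\varepsilon z\|_{L^2(\Omega)}\leq C\bigl(\|z\|_V+\varepsilon^{-1/2}\|[z]\|_{L^2(\Gamma)}\bigr).
\]
\end{lemma}

\begin{proof}
Extend $z$ by zero and let $y=(I-\varepsilon^2\Delta)^{-1}z\in H^2(\R^d)$. With norms in $L^2(\R^d)$, we have $\|y\|\leq\|z\|$ and
\[
Y^2:=\varepsilon^{-2}\|z-y\|^2+\|\nabla y\|^2=-\int_\Omega z\Delta y.
\]
Since $\|D^2y\|=\|\Delta y\|=\varepsilon^{-2}\|z-y\|\leq Y/\varepsilon$, the inequality~\eqref{eq:layer} gives $\|\nabla y\|_{L^2(\Gamma)}\leq C\varepsilon^{-1/2}Y$. Green's formula~\eqref{eq:green} with $\psi=\nabla y$ then yields
\[
Y\leq C\bigl(\|z\|_V+\varepsilon^{-1/2}\|[z]\|_{L^2(\Gamma)}\bigr).
\]
Outside $\Omega$ we have $y=y-z$, so~\eqref{eq:layer2} implies $\|y\|_{L^2(\Omega^\varepsilon)}\leq C\varepsilon Y$. Consequently, the function $y_0=\min\{1,\dist(\cdot,\partial\Omega)/\varepsilon\}\,y\in H_0^1(\Omega)$ satisfies $\varepsilon^{-1}\|z-y_0\|_{L^2(\Omega)}+\|\nabla y_0\|_{L^2(\Omega)}\leq CY$. Set $L_\varepsilon z=\zeta(z-y_0)$, where $\zeta=\max\{0,1-\dist(\cdot,\Gamma)/\varepsilon\}$. Then $z-L_\varepsilon z=(1-\zeta)z+\zeta y_0$ has no jumps, and the bounds follow from $|\nabla\zeta|\leq1/\varepsilon$.
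\end{proof}

\begin{lemma}\label{lem:strip}
If Assumptions~\ref{ass:dom}--\ref{ass:eq} hold and $f\in L^2(\R_+\times\Omega)$, then
\[
K(\varepsilon^{1/2})\leq C\Bigl(\|g_u\|_{L^2(\Sigma_\varepsilon)}+\varepsilon^{1/2}\bigl(\|f\|+\|\lambda^0\|_H\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $v\in\Wt$ be extended evenly in time, and apply $L_\varepsilon$ at each time. As $L_\varepsilon$ commutes with the temporal Fourier transform, $\|L_\varepsilon v\|_{1/2}\leq2\|v\|_{1/2}$. With $P=(I-\Pi)/2$, Lemma~\ref{lem:lift} gives
\[
\|L_\varepsilon v\|_\Wc+\varepsilon^{-1}\|L_\varepsilon v\|_{L^2(\R\times\Omega)}\leq C\bigl(\|v\|_{\Wt}+\varepsilon^{-1/2}\|PTv\|_H\bigr).
\]
Since $r$ vanishes on $\Wt_c$, we have $\langle r,v\rangle=\langle Au-f,L_\varepsilon v\rangle$. By~\eqref{eq:lip} with $u'=0$,
\[
|\langle r,v\rangle|\leq CF\bigl(\|v\|_{\Wt}+\varepsilon^{-1/2}\|PTv\|_H\bigr),\qquad F=\|g_u\|_{L^2(\Sigma_\varepsilon)}+\varepsilon\|f\|.
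\]
Apply the Hahn--Banach theorem on the graph of $\varepsilon^{-1/2}PT$ in $\Wt\times H$. This gives $r=r'+T^*p$ with $p=Pp$ and $\|r'\|_*+\varepsilon^{1/2}\|p\|_H\leq CF$. Hence
\[
K(\varepsilon^{1/2})\leq2\|r'\|_*+\varepsilon^{1/2}\|\mu^0-p\|_H\leq CF+\varepsilon^{1/2}\|\mu^0\|_H.
\]
Finally, $\|\mu^0\|_H\leq\|\lambda^0\|_H+C\|f\|$ by Lemma~\ref{lem:exist}.
\end{proof}

The energy cannot concentrate in thin strips. We deduce this from an estimate of Meyers type~\cite{Meyers}. Higher integrability of the half time derivative was proved for linear parabolic systems in~\cite{ABES}. We need a mixed-norm version, which has a short proof because no localization in time is involved.

Let $\av_B$ denote the mean over a ball $B$. We use Gehring's lemma in the following form~\cite[Chapter~V, Proposition~1.1]{Giaquinta}. Let $1\leq q<2<p_0$, and let $g\in L^2(\R^d)$ and $h\in L^{p_0}(\R^d)$ be nonnegative functions with
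\begin{equation}\label{eq:RH}
\av_B(g^2)\leq C_1\bigl(\av_{2B}(g^q)\bigr)^{2/q}+C_1\av_{2B}(h^2)\quad\text{for all balls }B.
\end{equation}
Then there are $p\in(2,p_0)$ and $C$, depending only on $d,q,p_0,C_1$, such that
\[
(\av_Bg^p)^{1/p}\leq C(\av_{2B}g^2)^{1/2}+C(\av_{2B}h^p)^{1/p}\quad\text{for all balls }B.
\]

\begin{lemma}\label{lem:meyers}
Suppose that Assumptions~\ref{ass:dom}--\ref{ass:eq} hold. There is an exponent $p>2$, which depends only on $\Omega$ and the constants in Assumptions~\ref{ass:flow} and~\ref{ass:eq}, such that $\|g_u\|_{L^p(\Omega)}\leq C\|f\|$ for all $f\in L^2(\R_+\times\Omega)$.
\end{lemma}

\begin{proof}
Extend $u$ and $Jf$ by zero to $\R\times\R^d$, and write $g=g_u$. Let $F=(I-\Delta)^{-1}(Jf)$ at each time. Then
\begin{equation}\label{eq:divform}
\langle Au,v\rangle=\iint Fv+\nabla F\cdot\nabla v\dd x\dd t\quad\text{for all }v\in\Wc(V_c).
\end{equation}
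By Sobolev's and Minkowski's inequalities, $h(x)=|F(\cdot,x)|_0+|\nabla F(\cdot,x)|_0$ satisfies $\|h\|_{L^{p_0}(\R^d)}\leq C\|f\|$ for $p_0=2+2/d$.

Let $B$ be a ball of radius $\varrho$, and choose $\chi\in C_0^\infty(2B)$ with $0\leq\chi\leq1$, $\chi=1$ on $B$, and $|\nabla\chi|\leq C/\varrho$. Let $\bar u(t)=\av_{2B}u(t)$ if $2B\subset\Omega$, and $\bar u=0$ otherwise. Fix $\delta$ as in~\eqref{eq:kaplan}. In both cases $v=\chi^2M(u-\bar u)$ belongs to $\Wc(V_c)$, and
\[
A_x(u,v)=\chi^2A_x(u,Mu)-\chi^2A_x(u,M\bar u)+2\chi\int_\R\mathbf a(u,\nabla u)\cdot\nabla\chi\;M(u-\bar u)\dd t.
\]
Set $k(x)=\varrho^{-1}|u(\cdot,x)-\bar u|_0+|\bar u|_{1/2}$. By~\eqref{eq:divform}, and by~\eqref{eq:lip} and~\eqref{eq:kaplan} with $u'=0$,
\[
c\int_{2B}\chi^2g^2\leq C\int_{2B}\chi gk+h(\chi g+k),\qquad\text{and hence}\qquad\int_Bg^2\leq C\int_{2B}k^2+h^2.
\]
Let $q=2d/(d+2)$. For almost every $t$, the Sobolev--Poincar\'e inequality gives
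\[
\av_{2B}|u(t)-\bar u(t)|^2\leq C\varrho^2\bigl(\av_{4B}|\nabla u(t)|^q\bigr)^{2/q}.
\]
When $2B\not\subset\Omega$ we use here that $u(t)$ vanishes on a fixed fraction of $4B$, which holds because $\Omega$ is bounded and Lipschitz. Integrate in time and apply Minkowski's inequality, noting that $q\leq2$. As $|\bar u|_{1/2}\leq\av_{2B}g$, we obtain $\av_{2B}(k^2)\leq C(\av_{4B}g^q)^{2/q}$.

This proves~\eqref{eq:RH} with $4B$ in place of $2B$. Covering $B$ by a bounded number of balls of radius $\varrho/4$ centered in $B$ gives~\eqref{eq:RH} itself. Now apply Gehring's lemma on a ball that contains $\Omega$, and recall that $\|g\|_{L^2}\leq C\|f\|$ by Lemma~\ref{lem:exist}.
\end{proof}

\begin{theorem}\label{thm:rate}
Suppose that Assumptions~\ref{ass:dom}--\ref{ass:eq} hold. There is an exponent $\sigma\in(0,1/2)$, independent of $s$ and of the decomposition, such that for all $f\in L^2(\R_+\times\Omega)$, $\lambda^0\in H$, and $n\geq1$,
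\[
\|u^n-u\|_W\leq C\Bigl(\|g_u\|_{L^2(\Sigma_{1/n})}+n^{-1/2}\bigl(\|f\|+\|\lambda^0\|_H\bigr)\Bigr)\leq Cn^{-\sigma}\bigl(\|f\|+\|\lambda^0\|_H\bigr).
\]
\end{theorem}

\begin{proof}
The first bound is~\eqref{eq:upper} combined with Lemma~\ref{lem:strip} for $\varepsilon=1/n$. The second follows with $\sigma=1/2-1/p$ from H\"older's inequality, Lemma~\ref{lem:meyers}, and $|\Sigma_\varepsilon|\leq C\varepsilon$.
\end{proof}

Up to a term of order $n^{-1/2}$, the error after $n$ iterations is thus bounded by the energy norm of the exact solution within distance $1/n$ of the interfaces. By Corollary~\ref{cor:two}, the same rates hold for the alternating method if the initial flux is square integrable.

\section{Sharpness of the rates}\label{sec:sharp}

We first show that the exponent in Theorem~\ref{thm:rate} has to depend on the coefficients. The example is built on Kellogg's checkerboard singularity~\cite{Kellogg}. Fix $\sigma\in(0,1/2)$, and let $\mathbf w=0$, $\Omega=(-1,1)^2$, and $\Omega_1=(0,1)^2$. The rest of $\Omega$ is taken either as one subdomain or as three squares. Let $\alpha=\alpha_0\nabla u$ and $\beta=u$, where $\alpha_0=1$ for $x_1x_2>0$ and $\alpha_0=\tan^2(\sigma\pi/4)$ otherwise.

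\begin{theorem}\label{thm:kellogg}
For this problem there is a bounded source $f$ with compact support in time for which the flux is not square integrable. For every $s>0$ and $\lambda^0\in H$, the iterates~\eqref{eq:RR} satisfy
\[
cn^{-\sigma}\leq\|u^n-u\|_W+\|u^{n+1}-u\|_W\leq Cn^{-\sigma}
\]
for all large $n$, with constants that may depend on the data.
\end{theorem}

\begin{proof}
In polar coordinates $(\varrho,\vartheta)$, define $\psi$ by $\psi(\vartheta+\pi)=-\psi(\vartheta)$ and
\[
\psi(\vartheta)=
\begin{cases}
\cos\bigl(\sigma(\vartheta-\pi/4)\bigr),&0\leq\vartheta\leq\pi/2,\\
-\cot(\sigma\pi/4)\sin\bigl(\sigma(\vartheta-3\pi/4)\bigr),&\pi/2\leq\vartheta\leq\pi.
\end{cases}
\]
Both $\psi$ and $\alpha_0\psi'$ are continuous, so $\varrho^\sigma\psi$ is a weak solution of $\nabla\cdot(\alpha_0\nabla z)=0$. Let $0\neq\varphi\in C_0^\infty(\R_+)$, and let $\chi\geq0$ be smooth, equal to $1$ on $[0,1/2]$, and zero on $[3/4,\infty)$. Set $u=\varphi(t)\chi(\varrho)\varrho^\sigma\psi(\vartheta)$. Since $\nabla\chi$ is tangent to the axes, $f=\partial_tu-\nabla\cdot(\alpha_0\nabla u)+u$ is a bounded function.

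We have $g_u\leq C\varrho^{\sigma-1}$, and therefore $\|g_u\|_{L^2(\Sigma_\varepsilon)}\leq C\varepsilon^\sigma$. The first bound in Theorem~\ref{thm:rate} gives the upper estimate.

On both edges of $\Gamma_1$ the flux equals $-\sigma\sin(\sigma\pi/4)\varphi(t)\chi(\varrho)\varrho^{\sigma-1}$, which is not square integrable. Let $v=\varphi(t)\chi(\varrho/\varepsilon)$ on $\Omega_1$ and $v=0$ elsewhere. Then $\|v\|_{\Wt}\leq C$, $\|Tv\|_H\leq C\varepsilon^{1/2}$, and $|\langle r,v\rangle|\geq c\varepsilon^\sigma$. For every $\mu\in H$,
\[
|\langle r,v\rangle|\leq\Nc(\mu)\|v\|_{\Wt}+\bigl(\|\mu-\mu^0\|_H+\|\mu^0\|_H\bigr)\|Tv\|_H.
\]
Hence $K(\varepsilon^{1/2})\geq c\varepsilon^\sigma$ for small $\varepsilon$. By~\eqref{eq:twosided} and the upper estimate,
\[
cn^{1-2\sigma}\leq\sum_{k<n}\|e^k\|_W^2\leq Cn^{1-2\sigma}
\]
for large $n$. For a sufficiently large fixed integer $\ell$ it follows that $\sum_{n\leq k<\ell n}\|e^k\|_W^2\geq n^{1-2\sigma}$. By~\eqref{eq:quasi}, this sum is at most $C\ell n(\|e^n\|_W+\|e^{n+1}\|_W)^2$, which gives the lower estimate.
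\end{proof}

Finally, the rate $o(n^{-1/2})$ in Theorem~\ref{thm:main} is optimal for every linear equation and every decomposition.

\begin{theorem}\label{thm:half}
Suppose that Assumptions~\ref{ass:dom}--\ref{ass:eq} hold, that $\alpha,\beta$ are linear in $(y,\xi)$, and that $f=0$. For every positive sequence $\varepsilon_n\to0$ there is a $\lambda^0\in H$ such that the iterates~\eqref{eq:RR} satisfy
\[
\limsup_{n\to\infty}\,\varepsilon_n^{-1}n^{1/2}\|u^n-u\|_W=\infty.
\]
\end{theorem}

\begin{proof}
Here $u=0$, $r=0$, and $\mu^0=\lambda^0$. Define a bounded self-adjoint operator $G\geq0$ on $H$ by $(G\mu,\mu)_H=\|\Theta_0^*\mu\|_*^2+\|\Theta_1^*\mu\|_*^2$. It is injective, since $T$ has dense range.

The operator $G$ is not bounded from below. To see this, note that restriction maps $\Wt$ compactly into $L^2((0,1)\times\Omega)$. By~\eqref{eq:layer}, the map $v\mapsto Tv|_{t<1}$ is then compact as well. Let $\mu_j$ equal $\sin(jt)$ for $t<1$ and zero for $t>1$ on all interfaces. Then $\Pi\mu_j=\mu_j$, $\|\mu_j\|_H\geq c$, and $\mu_j\to0$ weakly. Hence $\|T^*\mu_j\|_*\to0$, and so $(G\mu_j,\mu_j)_H\to0$.

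It follows that there are arbitrarily small $\delta>0$ for which the spectral subspace of $G$ for $[\delta,2\delta]$ contains a unit vector $\lambda^0$. For such a vector, $K(\rho)^2$ is comparable to
\[
\inf_{\mu\in H}\bigl((G\mu,\mu)_H+\rho^2\|\lambda^0-\mu\|_H^2\bigr)=\bigl(\rho^2G(G+\rho^2)^{-1}\lambda^0,\lambda^0\bigr)_H,
\]
and thus to $\min\{\delta,\rho^2\}$. By~\eqref{eq:twosided}, the sum $\sum_{k<n}\|u^k\|_W^2$ is comparable to $\min\{n\delta,1\}$ for $n\geq2$, uniformly in $\delta$. For a small fixed $\kappa>0$ and all small such $\delta$, the sum over $\kappa/\delta\leq k<1/\delta$ is therefore at least $c$. One of these indices satisfies $k\|u^k\|_W^2\geq c\kappa$.

The linear maps $\lambda^0\mapsto n^{1/2}u^n$ thus have norms that do not tend to zero. The claim follows from the uniform boundedness principle.
\end{proof}

\end{document}
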